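# A sharp function-by-function form of Talagrand's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panchenko showed that a bound on an empirical process that holds with probability 1/2 can be upgraded to probability $1-2e^{-u}$, at a cost of order $\sqrt{nuPf}$ for each function $f$. We determine the asymptotically optimal cost in terms of each function's variance, its upper bound and the initial bound. It is Bennett's bound with a new variance factor, and uniformity over the class adds no logarithmic term. For a single supremum we find the exact optimal variance factor in Talagrand's inequality, which is smaller than Bousquet's. We prove the resulting Bennett inequality for both tails and without assuming identical distributions, improving the results of Klein and Rio.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent with laws $P_1,\dots,P_n$, and let $T$ be countable. For $t\in T$, let $g_{t,i}\in L^2(P_i)$ satisfy $P_ig_{t,i}=0$ and $g_{t,i}\le b_t$, where $b_t>0$. Put
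$$S_t=\sum_{i=1}^n g_{t,i}(X_i),\qquad V_t=\operatorname{Var}S_t,\qquad \Lambda_t(\lambda)=\log\mathbb E e^{\lambda S_t}.$$
Write $\psi(\lambda)=e^\lambda-1-\lambda$ and $h(x)=(1+x)\log(1+x)-x$. The deviation allowed by Bennett's inequality is
$$B(v,u)=\inf_{\lambda>0}\frac{u+v\psi(\lambda)}{\lambda}=v\,h^{-1}(u/v)\le\sqrt{2vu}+\frac u3 .$$

### Previous results

Suppose the $X_i$ have a common law $P$, and let $\mathcal F$ be a countable class of $[0,1]$-valued functions. Let $\varphi:\mathcal F\to(0,\infty)$, and let $M$ be a finite median of $\sup_f\varphi(f)^{-1}\sum_i(Pf-f(X_i))$. Panchenko's main theorem [12, Theorem 2] states that, with probability at least $1-2e^{-u}$,
$$\sum_i(Pf-f(X_i))\le M\varphi(f)+2\sqrt{Lnu\,Pf}\quad\text{for all }f\in\mathcal F,\qquad L\approx1.12. \tag{1}$$
Two lines of work bear on (1).

*Bounds that depend on the function.* Samson [15] sharpened the concentration inequality underlying (1). Known methods of this kind give the deviation term $(1+o(1))\sqrt{2nuPf^2}$ as $u\to\infty$. This involves the second moment rather than the variance; see Lemma 6, which I regard as essentially known.

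Panchenko [13] obtained a mixture of the true and empirical variances, with leading term $\sqrt{8nu\operatorname{Var}f}$, under a Rademacher condition imposed on every double sample. Peeling and reweighting [1, 5] also give variance-dependent bounds, at the price of iterated logarithms or constant factors. For VC classes of sets, Portier's recent refinement [14] of the Vapnik–Chervonenkis inequality has leading confidence term $2\sqrt{nuPf}$.

*Bounds for one supremum.* Let $b_t=1$, $V_t\le V$, $Z=\sup_tS_t$ and $m=\mathbb EZ$. For general classes, the best forms of Talagrand's inequality [16] that I know are the following.

- For identically distributed summands, Bousquet [4] proved $\log\mathbb Ee^{\lambda(Z-m)}\le(V+2m)\psi(\lambda)$.
- Without identical distributions, and for $|g_{t,i}|\le1$, Klein and Rio [8] proved
$$\log\mathbb Ee^{\lambda(Z-m)}\le\frac{\lambda(V+2m)}2\Big(e^{(e^{2\lambda}-1)/2}-1\Big),\qquad \log\mathbb Ee^{-\lambda(Z-m)}\le(V+2m)\frac{\psi(3\lambda)}9,$$
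and $\operatorname{Var}Z\le V+2m$.

In the i.i.d. case, Marchina [10] obtained bounds involving the worst Cramér transform in the class and a corrective term.

### New results

For $V,m\ge0$ define
$$\mathsf v(V,m)=\tfrac14\big(\sqrt V+\sqrt{V+4m}\big)^2 .$$
This is the solution $v\ge V$ of $v=\sqrt{Vv}+m$. It satisfies $v=V+2m-(\sqrt v-\sqrt V)^2$. It is therefore strictly smaller than $V+2m$ when $m>0$, and the ratio tends to $1/2$ as $V/m\to0$.

**Theorem 1.** *Let $a_t\ge0$ satisfy $\mathbb P(S_t\le a_t\text{ for all }t)\ge1/2$. Put*
$$w_t=\sqrt{\mathsf v(V_t,a_tb_t)}+\tfrac52b_t ,$$
*and let $u>0$.*

*(a) With probability at least $1-e^{-u}$, for all $t\in T$,*
$$S_t\le a_t+b_t\,B\big(w_t^2/b_t^2,u\big)+5w_t\le a_t+w_t\big(\sqrt{2u}+5\big)+\frac{b_tu}3 .$$

*(b) Fix $\beta>0$. With probability at least $1-e^{-u}$, for all $t\in T$ and all $0<\lambda\le\beta/b_t$,*
$$S_t\le e^\beta(a_t+8w_t)+\frac{\Lambda_t(\lambda)+u+8e^\beta}{\lambda}.$$

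The deviation term in (a) is optimal up to a factor $1+o(1)$ as $u$ and $w_t/b_t$ tend to infinity, at arbitrary relative rates (Section 6). Part (b) gives every function its own exact log-Laplace transform, at the price of a factor $e^\beta$ on the initial bound.

**Theorem 2.** *Suppose $g_{t,i}\le1$ and $V_t\le V$ for all $t,i$, with $V>0$. Let $Z=\sup_tS_t$, $m=\mathbb EZ$ and $v=\mathsf v(V,m)$. Then*
$$\log\mathbb Ee^{\lambda(Z-m)}\le v\psi(\lambda)\qquad(\lambda\ge0).$$
*In particular, $\operatorname{Var}Z\le v$ and $\mathbb P(Z>m+B(v,u))\le e^{-u}$. If $|g_{t,i}|\le1$, then also*
$$\log\mathbb Ee^{-\lambda(Z-m)}\le v\psi(\lambda)\qquad(\lambda\ge0).$$

The first inequality and the variance bound are best possible for every $V$, $m$ and $\lambda$, even for i.i.d. summands (Section 6).

In Panchenko's setting we obtain the following.

**Corollary 3.** *Under the hypotheses of (1), let $u>\log2$, $a_f=M_+\varphi(f)$ and $z=\sqrt{2u+3}+5$. With probability at least $1-2e^{-u}$, for all $f\in\mathcal F$,*
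$$\sum_i(Pf-f(X_i))\le\min\Big\{M\varphi(f)+2\sqrt{nuPf^2},\ \ a_f+z\sqrt{n\operatorname{Var}f+2a_fPf}+\tfrac23z^2Pf\Big\}.$$

This is never weaker than (1), and it can be stronger by an unbounded factor. Under the uniform entropy condition of [12, Theorem 3] one has $a_f=O(\sqrt n)$. For a fixed $f$ of positive variance and $1\ll u\ll n$, the second deviation term is then $(1+o(1))\sqrt{2nu\operatorname{Var}f}$, exactly as for a single function.

The proofs use standard facts from [3]: Bennett's bound for a single sum, the chain rule, variational formula and tensorization for entropy, and Herbst's argument. We also use this consequence of Cantelli's inequality:
$$\mathbb P(\xi\le k)\ge\tfrac12\quad\Longrightarrow\quad\mathbb E\xi\le k+\sqrt{\operatorname{Var}\xi}. \tag{2}$$

## 2. The function $B$

Put $\kappa(\lambda)=\lambda\psi'(\lambda)-\psi(\lambda)=\sum_{j\ge2}(j-1)\lambda^j/j!$. The infimum defining $B(v,u)$ is attained at the $\mu>0$ with $v\kappa(\mu)=u$. At that point
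$$B=v\psi'(\mu),\qquad\partial_uB=1/\mu,\qquad\partial_vB=\psi(\mu)/\mu .$$

**Lemma 4.** *For $v,u>0$, $\delta\ge0$ and $0<s\le1$,*
$$\sqrt{2vu}\le B(v,u)\le\sqrt{2vu}+u/3, \tag{3}$$
$$B(v,u+\delta)\le B(v,u)+\delta\big(\sqrt{v/(2u)}+1/3\big), \tag{4}$$
$$B(s^2v,u)\le B(v,u)-(1-s)\sqrt{2vu}. \tag{5}$$

*Proof.* Clearly $2\kappa(\mu)\ge\mu^2$. Since $(j+2)!\ge2\cdot3^j$, we also have $2\kappa(\mu)\le\mu^2(1-\mu/3)^{-2}$ for $\mu<3$. Hence, for all $\mu>0$,
$$\sqrt{v/(2u)}\le1/\mu\le\sqrt{v/(2u)}+1/3 .$$
Integrating in $u$ gives (3) and (4).

Next we check that $2\psi(\mu)^2\ge\mu^2\kappa(\mu)$. Both series start at degree 4, and their coefficients of $\mu^j/j!$ are $2^{j+1}-4j-4$ and $j(j-1)(j-3)$. These agree for $j=4,5$ and equal 100 and 90 for $j=6$. From then on, the first at least doubles at each step and the second does not.

It follows that $\partial B/\partial\sqrt v=2\sqrt v\,\psi(\mu)/\mu\ge\sqrt{2u}$, which gives (5). ∎

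## 3. Two couplings and the proof of Theorem 2

In this section $T$ is finite. Let $\mathbf P=\bigotimes_iP_i$, and let $\mathbb E_i$ denote integration in the $i$th coordinate alone.

Let $\nu$ be a probability measure with a positive bounded density $F$ with respect to $\mathbf P$. Under $\nu$, the law of the $i$th coordinate given the preceding ones has $P_i$-density
$$\rho_i(y)=\frac{\mathbb E[F\mid X_{<i},\,X_i=y]}{\mathbb E[F\mid X_{<i}]} .$$
The relative entropy of $\nu$ is $H=\mathbb E_\nu\log F=\mathbb E_\nu\sum_iP_i(\rho_i\log\rho_i)$. The variational formula gives
$$P_i(\rho_ig)\le P_i(\rho_i\log\rho_i)+\log P_ie^g. \tag{6}$$

The next lemma uses sequential coupling in the manner of Marton. A related comparison of bounded-density sequences with independent ones appears in smoothed online learning [6].

**Lemma 5.** *(i) If $\rho_i\le c$ for all $i$, then for any real numbers $d_t$,*
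$$\mathbb E_\nu\max_t\Big[S_t-\sum_iP_i(\rho_ig_{t,i})-d_t\Big]\le\mathbb E\max_t\,[cS_t-d_t].$$

*(ii) If $\rho_i\ge\theta\ge0$ for all $i$ and the $g_{t,i}$ are bounded, then $Z=\max_tS_t$ satisfies, for every $\mu>0$,*
$$\mathbb E_\nu Z\ge\theta\,\mathbb EZ-\frac{H+\max_t\Lambda_t(-\mu)}{\mu}.$$

*Proof.* (i) Draw $X\sim\nu$. Given $X$, draw the $Y_i$ independently from the probability measures
$$c^{-1}\delta_{X_i}+(1-\rho_i/c)P_i .$$
The conditional law of $Y_{<i}$ given $X$ depends only on $X_{<i}$. So, given $(X_{<i},Y_{<i})$, the variable $X_i$ still has law $\rho_iP_i$, and therefore $Y_i$ has law $P_i$. Thus $Y\sim\mathbf P$. Since the functions are centered,
$$\mathbb E[cS_t(Y)\mid X]=S_t(X)-\sum_iP_i(\rho_ig_{t,i}).$$
Jensen's inequality for the maximum gives (i).

(ii) Draw $Y\sim\mathbf P$. Given $Y$ and $X_{<i}$, draw $X_i$ from $\theta\delta_{Y_i}+(\rho_i-\theta)P_i$. As $Y_i$ is independent of $X_{<i}$, we have $X\sim\nu$. Let $\tau$ be the first maximizer of $S_t(Y)$. Then
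$$\mathbb E_\nu Z\ge\mathbb ES_\tau(X)=\theta\,\mathbb ES_\tau(Y)+\mathbb E\sum_iP_i(\rho_ig_{\tau,i}).$$
Now apply (6) to $-\mu g_{\tau,i}$. ∎

We need two density bounds, which are essentially Lemmas 3.1 and 4.2 of [8].

Let $G=\max_t(S_t-d_t)$, where all $g_{t,i}\le\beta$. Let $G^{(i)}$ be the same maximum with the $i$th summand deleted, first attained at $\tau_i$. Neither $G^{(i)}$ nor $\tau_i$ depends on $X_i$, and
$$G^{(i)}+g_{\tau_i,i}(X_i)\le G\le G^{(i)}+\beta .$$
By Jensen's inequality, $e^G\le e^\beta e^{G^{(i)}}\le e^\beta\,\mathbb E_ie^G$. Integrating over $X_{>i}$ shows that
$$F\propto e^G\quad\Longrightarrow\quad\rho_i\le e^\beta. \tag{7}$$
If $|g_{t,i}|\le\beta$, then $\mathbb E_ie^{-G}\le e^{-G^{(i)}}\cosh\beta\le e^{-G}e^\beta\cosh\beta$. Hence
$$F\propto e^{-G}\quad\Longrightarrow\quad\rho_i\ge e^{-\beta}/\cosh\beta=1-\tanh\beta. \tag{8}$$

**Proof of Theorem 2.** For any $t_0\in T$ we have $S_{t_0}\le Z\le n$, so $Z\in L^2$ and $m\ge0$. By dominated convergence it suffices to treat finite $T$. Put $s=\sqrt{V/v}\in(0,1]$, so that $m=(1-s)v$.

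For the tail under consideration, let $K(\lambda)=\log\mathbb Ee^{\pm\lambda(Z-m)}$ and $\Delta=K-v\psi$, and take $F\propto e^{\pm\lambda Z}$. Then
$$K'=\pm(\mathbb E_\nu Z-m),\qquad H=\lambda K'-K=v\kappa(\lambda)+\lambda\Delta'-\Delta .$$
We will show that for every $\lambda>0$ there is $\alpha\in(0,1]$ with
$$\Delta'\le\alpha\,(\Delta'-\Delta/\lambda). \tag{9}$$
This implies $\Delta'<0$ wherever $\Delta>0$. Since $\Delta$ is continuous and $\Delta(0)=0$, it follows that $\Delta\le0$, as required.

*Upper tail.* By (7), $\rho_i\le c:=e^\lambda$. The function
$$\frac{r\log r-r+1}{(r-1)^2}=\int_0^1\frac{1-y}{1+y(r-1)}\,dy$$
decreases in $r$ and equals $\kappa/(c-1)^2$ at $r=c$, where $\kappa=\kappa(\lambda)$. Hence
$$\mathbb E_\nu\sum_iP_i(\rho_i-1)^2\le(c-1)^2H/\kappa .$$
Note that $P_i(\rho_ig_{t,i})=P_i((\rho_i-1)g_{t,i})$. Lemma 5(i) and the Cauchy–Schwarz inequality therefore give
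$$K'\le(c-1)\big(m+\sqrt{VH/\kappa}\big).$$
Moreover,
$$\sqrt{VH/\kappa}\le\frac s2\Big(v+\frac H\kappa\Big)=sv+\frac{s}{2\kappa}(\lambda\Delta'-\Delta).$$
Since $m+sv=v$ and $c-1=\psi'(\lambda)$, we obtain (9) with $\alpha=s\lambda(e^\lambda-1)/(2\kappa)$. This is at most 1, because $\lambda(e^\lambda-1)=\sum_{j\ge2}j\lambda^j/j!\le2\kappa$.

*Lower tail.* By (8), Lemma 5(ii) and Bennett's bound $\Lambda_t(-\mu)\le V\psi(\mu)$,
$$K'\le m\tanh\lambda+\frac{v\kappa(\lambda)+V\psi(\mu)}\mu+\frac{\lambda\Delta'-\Delta}\mu .$$
Choose $\mu$ with $V\kappa(\mu)=v\kappa(\lambda)$, so that $\mu\ge\lambda$. The middle term then equals $B(s^2v,v\kappa(\lambda))$. By (5), it is at most
$$v\psi'(\lambda)-m\sqrt{2\kappa(\lambda)}\le v\psi'(\lambda)-m\lambda .$$
As $\tanh\lambda\le\lambda$, we obtain (9) with $\alpha=\lambda/\mu$.

The tail bound follows from Markov's inequality. The variance bound follows from Fatou's lemma applied to $\lambda^{-2}\psi(\lambda(Z-m))$ as $\lambda\downarrow0$. ∎

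## 4. The one-sided empirical variance

Define
$$W_t=\sum_i\int\big(g_{t,i}(X_i)-g_{t,i}(y)\big)_+^2\,P_i(dy).$$

The first lemma is a variant of the kernel inequalities of [12, 15, 16]. Its proof follows the entropy approach to the convex distance in [2] and Maurer's monotonicity method [11].

**Lemma 6.** *Suppose $a_t\in\mathbb R$ and the event $A=\{S_t\le a_t\text{ for all }t\}$ has probability at least $1/2$. Then, with probability at least $1-e^{-u}$,*
$$S_t\le a_t+(1+\sqrt{2u})\sqrt{W_t}\qquad\text{for all }t .$$

*Proof.* Write $x^{i,y}$ for $x$ with $x_i$ replaced by $y$. Suppose that a bounded function $D$ satisfies
$$\sum_i\int\big(D(x)-D(x^{i,y})\big)_+^2P_i(dy)\le1\qquad\text{for all }x. \tag{10}$$
Freeze all coordinates but the $i$th, and let $Q_r\propto e^{rD}P_i$. The relative entropy of $Q_\lambda$ with respect to $P_i$ is $\int_0^\lambda r\operatorname{Var}_{Q_r}(D)\,dr$. The law of $D$ under $Q_r$ increases stochastically with $r$. So for $0\le r\le\lambda$,
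$$\operatorname{Var}_{Q_r}(D)=\iint(D(x)-D(y))_+^2\,Q_r(dx)Q_r(dy)\le\iint(D(x)-D(y))_+^2\,Q_\lambda(dx)P_i(dy).$$
Tensorization and (10) give $\operatorname{Ent}(e^{\lambda D})\le\frac{\lambda^2}2\mathbb Ee^{\lambda D}$ for $\lambda\ge0$. By Herbst's argument, $\operatorname{Var}D\le1$ and $\mathbb P(D>\mathbb ED+\sqrt{2u})\le e^{-u}$.

Now let $D$ be the maximum of finitely many of the functions
$$x\mapsto\frac{\big(\sum_i\min\{g_{t,i}(x_i),z_i\}-a_t\big)_+}{\varepsilon+\big(\sum_iP_i(z_i-g_{t,i})_+^2\big)^{1/2}},\qquad t\in T,\ z\in\mathbb Q^n,\ \varepsilon\in\mathbb Q_{>0}.$$
Each of them is bounded, and replacing $x_i$ by $y$ lowers its numerator by at most $(z_i-g_{t,i}(y))_+$. Applying this to a function that attains the maximum at $x$ proves (10).

Since $D=0$ on $A$, (2) gives $\mathbb ED\le1$. Hence $\mathbb P(D>1+\sqrt{2u})\le e^{-u}$. By monotonicity, the same bound holds for the supremum of the whole countable family. On the complementary event, let $z_i\to g_{t,i}(X_i)$ and $\varepsilon\to0$. ∎

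We next compare $W_t$ with $\mathsf v$. The usual route, through symmetrization and the contraction principle [9], loses constant factors. We keep the coordinate-by-coordinate replacement of that principle, but use a nonlinear map that preserves order and means.

**Lemma 7.** *In the setting of Theorem 2, assuming only $g_{t,i}\le1$,*
$$\mathbb E\sup_t(W_t-V_t)\le v-V. \tag{11}$$
*Moreover, $\sup_t\sqrt{W_t}\le\sqrt v+\sqrt u$ with probability at least $1-e^{-u}$.*

*Proof.* We may take $T$ finite. Let $s=\sqrt{V/v}$.

*Step 1: a contraction.* For a probability measure $P$ and $g\in L^1(P)$, put
$$\ell(r)=P(r-g)_+,\qquad\gamma(y)=y-\frac s2+\int_y^\infty\Big(1-\frac{\ell(r)}s\Big)_+dr,\qquad\mathcal Cg=\gamma\circ g .$$
The integral is finite because $\ell(r)\ge r-Pg$. Also $\gamma'=\min(1,\ell/s)\ge0$. The map $\mathcal C$ has three properties.

- For constants $d$, $\mathcal C(g+d)=\mathcal Cg+d$.
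- If $g\le\tilde g$, then $\mathcal Cg\le\mathcal C\tilde g$. Indeed, increasing $g$ decreases $\ell$ and so increases the nondecreasing function $\gamma$.
- $P\mathcal Cg=Pg$. Indeed, $\ell$ increases from $0$ to $\infty$ with $\ell'(r)=P(g\le r)$ almost everywhere. So the integral term has mean $\int\ell'(1-\ell/s)_+\,dr=s/2$.

For finitely many functions $g_t$ and constants $d_t$, these properties give
$$P\max_t(\mathcal Cg_t+d_t)\le P\,\mathcal C\big(\max_t(g_t+d_t)\big)=P\max_t(g_t+d_t).$$
Let $\mathcal C_i$ be the map associated with $P_i$. Applying the last inequality to one coordinate at a time, conditionally on the others, yields
$$\mathbb E\max_t\sum_i(\mathcal C_ig_{t,i})(X_i)\le m. \tag{12}$$

*Step 2: a pointwise inequality.* Suppose $Pg=0$, $g\le1$ and $Pg^2=\sigma^2<\infty$. Let $q(y)=P(y-g)_+^2$. Then
$$q'=2\ell,\qquad q(-\infty)=0,\qquad q(1)=1+\sigma^2,\qquad P(q\circ g)=\sigma^2 .$$
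We claim that
$$J(y):=2\gamma(y)+\sigma^2/s-(2-s)q(y)\ge0\qquad\text{for }y\le1. \tag{13}$$
We have $J'/2=\min(1,\ell/s)-(2-s)\ell$. Since $1/s\ge2-s$, this is nonnegative while $\ell\le1/(2-s)$ and negative afterwards. It therefore suffices to check the endpoints $1$ and $-\infty$.

For $r\ge1$ we have $\ell(r)=r\ge s$. Hence $\gamma(1)=1-s/2$ and $J(1)=\sigma^2(1/s-2+s)\ge0$.

The function $\gamma-q/(2s)$ is nonincreasing. Its limit at $-\infty$ is therefore at least its mean under the law of $g$, which is $-\sigma^2/(2s)$. This gives $J(-\infty)\ge0$ and proves (13).

*Step 3: the expectation.* Apply (13) to each $g_{t,i}$ and sum over $i$:
$$W_t-V_t\le\frac2{2-s}\sum_i(\mathcal C_ig_{t,i})(X_i)+\Big(\frac1{s(2-s)}-1\Big)V_t .$$
The last coefficient is nonnegative, so we may replace $V_t$ by $V$ on the right. Now (11) follows from (12) and the identity
$$\frac{2m+V/s}{2-s}=\frac{2(1-s)v+sv}{2-s}=v .$$

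*Step 4: the tail.* In the notation of Step 2, each summand of $W_t-V_t$ has the form $\eta=q\circ g-\sigma^2$. It is centered and lies in $[-\sigma^2,1]$. From $P[(1-\eta)(\eta+\sigma^2)]\ge0$ we get $P\eta^2\le\sigma^2$.

Theorem 2 therefore applies to $\max_t(W_t-V_t)$. By (11), its variance factor is at most $V+2(v-V)\le2v$. By (3), with probability at least $1-e^{-u}$,
$$\max_tW_t\le V+(v-V)+2\sqrt{vu}+u/3\le(\sqrt v+\sqrt u)^2. \qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 3

Dividing $S_t$ and $a_t$ by $b_t$, we may assume $b_t=1$ for all $t$.

### Part (a)

We split $T$ into cells. For cells of small variance we use Theorem 2 directly. For the others we use Lemma 6, so that the union bound affects only the estimate of $W_t$.

*The cells.* For integers $j,k\ge1$ let
$$T_{jk}=\{t:\ j-1\le\sqrt{V_t}<j,\ \ k-1\le a_t<k\}.$$
Let $R=R_{jk}=\frac12\big(j+1+\sqrt{(j+1)^2+4k}\big)$ be the positive root of $R^2=(j+1)R+k$. Then $R\ge R_0:=1+\sqrt2$.

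For $t\in T_{jk}$ we have $j+1\le\sqrt{V_t}+2$ and $\sqrt k\le\sqrt{a_t}+1$. The triangle inequality in $\mathbb R^2$ gives
$$R\le\sqrt{\mathsf v(V_t,a_t)}+1+\sqrt2\le w_t. \tag{14}$$

For $x\ge R_0$, the number of pairs $(j,k)$ with $R_{jk}\le x$ is at most
$$x\sum_{l\ge2}(x-l)_+\le x\int_{3/2}^\infty(x-y)_+\,dy=\tfrac12x(x-\tfrac32)^2,$$
where the inequality uses convexity. Consequently
$$\sum_{j,k}R_{jk}^{-4}\le\int_{R_0}^\infty\frac{2(x-3/2)^2}{x^4}\,dx=\frac2{R_0}-\frac3{R_0^2}+\frac3{2R_0^3}<\frac12. \tag{15}$$

For a nonempty cell, put $Z=\sup_{T_{jk}}S_t$, $m=\mathbb EZ$ and $r^2=\mathsf v(j^2,m)$. By hypothesis $\mathbb P(Z\le k)\ge1/2$, so Theorem 2 and (2) give $m\le k+r$. Thus $r^2=jr+m\le(j+1)r+k$. Hence
$$r\le R,\qquad m\le a_t+1+R\quad(t\in T_{jk}). \tag{16}$$

*The good event.* Let $u_R=u+4\log R$ and $\xi=1+\sqrt{2u+2\log2}$. We require that:

1. $S_t\le a_t+\xi\sqrt{W_t}$ for all $t\in T$;
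2. $Z\le m+B(R^2,u_R)$ in each nonempty cell with $R<2u$;
3. $\sup_{T_{jk}}\sqrt{W_t}\le R+\sqrt{u_R}$ in each nonempty cell with $R\ge2u$.

By Lemma 6, the first requirement fails with probability at most $e^{-u}/2$. By (16), together with Theorem 2 or Lemma 7, the requirement for a given cell fails with probability at most $e^{-u}R^{-4}$. By (15), all requirements hold with probability at least $1-e^{-u}$. We work on this event.

*Cells with $R<2u$.* By (16) and (4),
$$S_t\le a_t+B(R^2,u)+R+\Big(1+\frac43\log R\Big)+\frac{4R\log R}{\sqrt{2u}} .$$
The bracket is at most $R$, since $R\ge2$. The last term is at most $4\sqrt R\log R\le(8/e)R<3R$.

*Cells with $R\ge2u$.* Since $R>2.41$, we have
$$\xi\le\sqrt{2u}+2.18,\qquad\xi\le1+\sqrt{R+1.39}\le1.91\sqrt R,\qquad u_R\le\Big(\frac12+\frac4e\Big)R\le2R .$$
Therefore
$$S_t\le a_t+\xi R+\xi\sqrt{u_R}\le a_t+R\sqrt{2u}+(2.18+2.71)R,$$
and $R\sqrt{2u}\le B(R^2,u)$ by (3).

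In both cases $S_t\le a_t+B(R^2,u)+5R$. Part (a) now follows from (14), the monotonicity of $B$, and (3). ∎

### Part (b)

Let $\zeta=\sup_t(S_t-a_t)_+/w_t$. Since $w_t\ge5/2$, part (a) gives $\mathbb P(\zeta>5+\sqrt{2x}+2x/15)\le e^{-x}$ for all $x>0$. Hence
$$\mathbb E\zeta\le5+\sqrt{\pi/2}+2/15<7 .$$

Fix an integer $l\ge1$ and a finite nonempty set $I$ of pairs $(t,\lambda)$ with $0<\lambda\le\beta$ and $l-1\le\lambda w_t<l$. Put
$$G=\max_{(t,\lambda)\in I}\big[\lambda S_t-\Lambda_t(\lambda)-e^\beta\lambda a_t\big],$$
and let $\nu$ have density proportional to $e^G$. By (7), $\rho_i\le e^\beta$. Using (6) and then Lemma 5(i),
$$\begin{aligned}\log\mathbb Ee^G&=\mathbb E_\nu\Big[G-\sum_iP_i(\rho_i\log\rho_i)\Big]\\&\le\mathbb E_\nu\max_I\Big[\lambda S_t-\sum_iP_i(\rho_i\lambda g_{t,i})-e^\beta\lambda a_t\Big]\\&\le e^\beta\,\mathbb E\max_I\lambda(S_t-a_t)\le7le^\beta .\end{aligned}$$
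Markov's inequality gives $\mathbb P(G>u+8le^\beta)\le2^{-l}e^{-u}$.

Let $I$ increase to the set of all such pairs with $\lambda$ rational, and sum over $l$. Since $l\le\lambda w_t+1$, this proves (b) for rational $\lambda$. Continuity in $\lambda$ completes the proof. ∎

### Corollary 3

Functions with $Pf=0$ vanish almost surely. They satisfy the claim, because if one is present then $M\ge0$. For the other functions take $g_{f,i}=Pf-f$ and $b_f=Pf$.

Since $f\ge0$, we have $W_f\le nPf^2$. Apply Lemma 6 with the bounds $M\varphi(f)$ at level $u-1/2$. This gives the first term of the minimum, because $1+\sqrt{2u-1}\le2\sqrt u$.

Apply Theorem 1(a) at level $u+3/2$. This gives the second term, because $\mathsf v(V,m)\le V+2m$ and $\frac52z+\frac13(u+\frac32)\le\frac23z^2$.

The total failure probability is at most $(e^{1/2}+e^{-3/2})e^{-u}<2e^{-u}$. ∎

## 6. Optimality

Fix $V>0$ and $m\ge0$, and put $v=\mathsf v(V,m)$ and $s=\sqrt{V/v}$. Take integers $n>v$ and $N\ge n^2/V$.

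Let the $X_i$ be i.i.d. on $\{0,1,\dots,N\}$, with mass $v/(nN)$ at each nonzero point. For each $n$-element set $I\subset\{1,\dots,N\}$, let
$$f_I=s\mathbf 1_{\{1,\dots,N\}}+(1-s)\mathbf 1_I,\qquad g_I=f_I-Pf_I .$$
Then $|g_I|\le1$ and $nPf_I=sv+(1-s)vn/N$. Also
$$V_I=nPf_I^2-n(Pf_I)^2\le V+\frac{vn}N-\frac{Vv}n\le V .$$

Let $Y_n\sim\operatorname{Bin}(n,v/n)$ be the number of nonzero observations. Some $I$ contains all of them, so
$$Z=m+(Y_n-v)-(1-s)vn/N .$$
As $n\to\infty$, the last term tends to 0 and $Y_n$ converges in law to a Poisson variable $Y$ of mean $v$.

**Theorem 2 is exact.** In this example $\mathbb EZ\le m$ and $Z-\mathbb EZ=Y_n-v$. Thus
$$\log\mathbb Ee^{\lambda(Z-\mathbb EZ)}\to v\psi(\lambda),\qquad\operatorname{Var}Z\to v .$$
So, for $\lambda\ge0$, the suprema of these two quantities over all processes with $g_{t,i}\le1$, $V_t\le V$ and $\mathbb EZ\le m$ are exactly $v\psi(\lambda)$ and $v$.

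**Theorem 1(a) is asymptotically exact.** Let $v$ be a positive integer, with $s\in(0,1]$ arbitrary. A binomial law with integer mean has that mean as a median [7]. So the hypothesis of Theorem 1 holds with $a_I=m$ and $b_I=1$.

Fix $\varepsilon\in(0,1)$. Put $x=B(v,u)$ and $E=(v+(1-\varepsilon)x,\infty)$, and let $Q$ be the Poisson law with mean $v+(1-\varepsilon/2)x$. By convexity of $h$, the relative entropy of $Q$ with respect to the law of $Y$ is
$$vh\big((1-\varepsilon/2)x/v\big)\le(1-\varepsilon/2)u .$$
Chebyshev's inequality gives $Q(E^c)\le4(v+x)/(\varepsilon x)^2$. By (3), this tends to 0 as $u\to\infty$, uniformly in $v\ge1$. Data processing for relative entropy gives
$$Q(E)\log\frac1{\mathbb P(Y\in E)}\le(1-\varepsilon/2)u+\log2 .$$
Hence $\mathbb P(Y\in E)>e^{-u}$ for all $u\ge u_0(\varepsilon)$. For such $u$ and all large $n$,
$$\mathbb P\big(\exists I:\ S_I>a_I+(1-\varepsilon)B(v,u)\big)>e^{-u}.$$

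On the other hand, put $w=\sqrt v+5/2$. The deviation term of Theorem 1(a) is at most
$$B(w^2,u)+5w\le\Big(\frac{w^2}v+\frac{5w}{\sqrt{2vu}}\Big)B(v,u).$$
The factor in brackets tends to 1 as $\min(u,v)\to\infty$. So neither the variance factor nor the Bennett shape can be improved at leading order.

**Comparison with (1).** This example is an instance of Panchenko's setting, with $\mathcal F=\{1-f_I\}$ and $\varphi\equiv1$. The deviation term in (1) grows like $\sqrt{nu}$, even with $Pf^2$ in place of $Pf$. The bound of Corollary 3 stays bounded as $n\to\infty$.
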